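\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\fix}{fix}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the Erd\H{o}s--Kac law for local solubility]
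{A short proof of the Erd\H{o}s--Kac law for local solubility in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loughran and Sofos proved a central limit theorem for the number of primes at which a random member of a family of varieties is insoluble. We give a short proof whose only arithmetic inputs are the Lang--Weil estimates and Mertens' theorem for number fields. It also slightly sharpens their estimate for the moments.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The central limit theorem}
Consider a dominant morphism $\pi:V\to\PP^n$ over $\Q$, where $V$ is a smooth projective variety and the generic fibre is geometrically integral. We are interested in
\[
\omega_\pi(x):=\#\{p\text{ prime}:\pi^{-1}(x)(\Q_p)=\emptyset\},\qquad x\in\PP^n(\Q).
\]
Serre \cite{Ser90} used such local obstructions to bound the number of conics in a family that have a rational point. Loughran and Smeets \cite{LSm16} extended his bound to every $\pi$, and identified the invariant that governs the problem.

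\begin{definition}\label{def:Delta}
Let $\eta$ be a point of codimension $1$ in $\PP^n_\Q$. The absolute Galois group of $\kappa(\eta)$ permutes the multiplicity one irreducible components of the geometric fibre $V_{\bar\eta}$, through a finite quotient $\Gamma_\eta$. Write $\fix(\gamma)$ for the number of these components fixed by $\gamma\in\Gamma_\eta$, and put
\[
\Delta(\pi):=\sum_\eta\frac{\#\{\gamma\in\Gamma_\eta:\fix(\gamma)=0\}}{\#\Gamma_\eta}.
\]
\end{definition}

Let $H$ be the naive height and let $\nu_B$ be the uniform probability measure on
\[
\Omega_B:=\{x\in\PP^n(\Q):H(x)\leq B\}.
\]
Our aim is to reprove the following analogue of the Erd\H{o}s--Kac theorem \cite{EK40}. The points at which the quotient below is undefined have density zero and are ignored.

\begin{theorem}[{Loughran--Sofos \cite[Thm.~1.2]{LSo21}}]\label{thm:clt}
Let $\pi$ be as above, with $\Delta(\pi)\neq0$. Every interval $\mathcal J\subset\R$ satisfies
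\[
\lim_{B\to\infty}\nu_B\left(\frac{\omega_\pi(x)-\Delta(\pi)\log\log H(x)}{\sqrt{\Delta(\pi)\log\log H(x)}}\in\mathcal J\right)
=\frac1{\sqrt{2\pi}}\int_{\mathcal J}\e^{-t^2/2}\,\mathrm dt.
\]
\end{theorem}

The same argument evaluates the moments. Write $\mu_r$ for the $r$-th moment of a standard normal variable.

\begin{theorem}\label{thm:moments}
Under the same hypotheses, for every integer $r\geq0$,
\[
\frac1{\#\Omega_B}\sum_{\substack{x\in\Omega_B\\ \pi^{-1}(x)\text{ smooth}}}
\left(\frac{\omega_\pi(x)-\Delta(\pi)\log\log B}{\sqrt{\Delta(\pi)\log\log B}}\right)^r
=\mu_r+O_r\left(\frac1{\sqrt{\log\log B}}\right).
\]
\end{theorem}

This is \cite[Thm.~1.3]{LSo21} with a factor $\log\log\log\log B$ removed from the error term.

\subsection{Earlier work}
The proof in \cite{LSo21} takes two results from \cite{LSm16}. One is a criterion for $p$-adic insolubility \cite[Thm.~2.8]{LSm16}, based on Wittenberg's theory of submersive morphisms. The other is a count of non-split fibres \cite[Prop.~3.10]{LSm16}, based on the Chebotarev density theorem for arithmetic schemes \cite[\S9]{Ser12}. These lead to upper and lower bounds for the probability of insolubility at several primes at once. The two bounds are close only for large primes, so the primes are truncated at both ends before a theorem of Granville and Soundararajan \cite{GS07} is applied.

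Later work on $\omega_\pi$ by Sofos \cite{Sof18,Sof23} and by Park and Sofos \cite{PS25} builds on these estimates. The general Erd\H{o}s--Kac theorem of El-Baz, Loughran and Sofos \cite{ELS22} offers another route to the probabilistic step, but takes the local densities as input. None of these results is used below.

\subsection{Outline and ingredients}
In \S\ref{sec:proj} we compare congruence conditions on $\PP^n(\Q)$ with independent events. This is Billingsley's method \cite{Bil69}, which also underlies \cite{ELS22,PS25}. The theorems are proved in \S\ref{sec:EK}, with three simplifications.

First, we show in \S\ref{sec:local} that, outside a set of density $O(p^{-2})$, a fibre has a $\Q_p$-point exactly when its reduction has an $\F_p$-point at which $\pi$ is smooth. This is a form of the criterion of Loughran and Smeets. We obtain it from one application of Chevalley's theorem and a variant of the classical argument in \cite[\S3.1, Prop.~2]{BLR90}.

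Second, we count the reductions with no such point without using Frobenius elements (\S\ref{sec:mean}). Having no smooth point is, up to a small error, a polynomial condition on the normalised number of smooth points. The powers of this number are counted by fibre powers, and Burnside's lemma then produces $\Delta(\pi)$. Counting through fibre powers is an old idea: it goes back to Frobenius' density theorem, and appears over finite fields in \cite{BSD59,CDM92}.

Third, we never estimate joint probabilities of insolubility. We replace $\omega_\pi$ pointwise by a count of congruence conditions, and the error is a second such count, with bounded moments (\S\ref{sec:moments}). Thus one cut-off suffices. Lemke Oliver, Loughran and Shnidman \cite[\S2]{LLS23} discard exceptional primes in a similar way in their work on bad reduction.

\begin{example}
For the conics $aX^2+bY^2=cZ^2$ over $\PP^2$, let $p$ be odd and let $s\in\PP^2(\F_p)$ lie on exactly one coordinate line. The fibre is a pair of lines, and has $\rho p$ smooth $\F_p$-points with $\rho\in\{0,2\}$. So the absence of a smooth point is detected by $1-\rho/2$. The preimage of each coordinate line is irreducible, whence $\rho$ has mean $1$. This gives $\Delta(\pi)=3(1-\frac12)=\frac32$.
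\end{example}

\begin{notation}
Varieties are integral. The letter $p$ denotes a prime, and $\E_B$ denotes expectation with respect to $\nu_B$. A form is evaluated at $x\in\PP^n(\Q)$ by choosing coprime integer coordinates. Implied constants may depend on $n$, on $\pi$ and on the choices made in \S\ref{sec:setup}, and $B$ is always large. We use the elementary facts that $\#\Omega_B\asymp B^{n+1}$ and that a fixed non-zero form vanishes at $O(B^n)$ points of $\Omega_B$.
\end{notation}

\section{Congruence conditions on projective space}\label{sec:proj}

\subsection{Residue classes}
A crude form of equidistribution is enough (compare \cite[Prop.~2.1]{LSo21}).

\begin{lemma}\label{lem:equi}
Uniformly for $q\geq2$ and $a\in\PP^n(\Z/q\Z)$, we have
\[
\nu_B(x\equiv a\bmod q)=\frac1{\#\PP^n(\Z/q\Z)}+O\left(\frac{q\log B}{B}\right).
\]
\end{lemma}

\begin{proof}
View $a$ as a set of $\varphi(q)$ vectors modulo $q$. A multiple $\ell\x$ of an integer vector reduces into $a$ if and only if $\gcd(\ell,q)=1$ and $\x$ reduces into $a$. By M\"obius inversion, the number of $x\in\Omega_B$ in the class $a$ is
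\[
\frac12\sum_{\substack{\ell\leq B\\ \gcd(\ell,q)=1}}\mu(\ell)\,\varphi(q)
\left(\Big(\frac{2B}{\ell q}\Big)^{n+1}+O\Big(\frac{B^n}{\ell^n}\Big)\right)
=M+O(qB^n\log B),
\]
where $M$ does not depend on $a$. Averaging over $a$ shows that $M=\#\Omega_B/\#\PP^n(\Z/q\Z)$ up to the same error.
\end{proof}

\subsection{An independent model}
Fix an integer $r\geq1$ and put
\begin{equation}\label{eq:y}
y:=B^{1/(6r(2n+5))}.
\end{equation}

\begin{proposition}\label{prop:model}
For each $p$ fix a subset $\Upsilon_p\subset\PP^n(\Z/p^2\Z)$, of density $\tau_p$. Let
\[
S(x):=\#\{p\leq y:x\bmod p^2\in\Upsilon_p\},
\]
and let $0\leq k\leq2r$.
\begin{enumerate}
\item If $\tau_p\ll p^{-2}$, then $\E_B[S^k]\ll_r1$.
\item Suppose that $\tau_p\ll p^{-1}$ and $\sum_{p\leq t}\tau_p=\Delta\log\log t+O(1)$ for $t\geq3$, where $\Delta>0$. Then, with $\lambda:=\Delta\log\log B$,
\[
\E_B\left[\Big(\frac{S-\lambda}{\sqrt\lambda}\Big)^k\right]=\mu_k+O_r(\lambda^{-1/2}).
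\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi_p$ be independent Bernoulli variables with means $\tau_p$, and let $S^*:=\sum_{p\leq y}\xi_p$. Expand $S^k$ as a sum over at most $y^{2r}$ tuples $(p_1,\dots,p_k)$. Each tuple contributes the indicator function of at most $q^{n+1}$ classes modulo $q=\operatorname{lcm}(p_1^2,\dots,p_k^2)\leq y^{4r}$. By the Chinese remainder theorem these classes have total density $\E[\xi_{p_1}\cdots\xi_{p_k}]$. Lemma \ref{lem:equi} therefore gives
\begin{equation}\label{eq:compare}
\E_B[S^k]-\E[(S^*)^k]\ll y^{2r}y^{4r(n+2)}\frac{\log B}{B}\ll B^{-1/2}\qquad(0\leq k\leq2r).
\end{equation}
Part (1) follows, since $\E[(S^*)^k]\leq k!\,\E[\e^{S^*}]=k!\prod_{p\leq y}(1+(\e-1)\tau_p)\ll_r1$.

In part (2), by \eqref{eq:compare} and the binomial theorem we may replace $S$ by $S^*$ at a cost of $O_r(\lambda^kB^{-1/2})$. For complex $z$ with $|z|\leq1$, put
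\[
w:=\e^{z/\sqrt\lambda}-1=\frac z{\sqrt\lambda}+\frac{z^2}{2\lambda}+O(\lambda^{-3/2}).
\]
We have $\sum_{p\leq y}\tau_p=\lambda+O_r(1)$ and $\sum_p\tau_p^2\ll1$, so
\begin{align*}
\E\big[\e^{z(S^*-\lambda)/\sqrt\lambda}\big]
&=\e^{-z\sqrt\lambda}\prod_{p\leq y}(1+\tau_pw)\\
&=\exp\big(-z\sqrt\lambda+\lambda w+O_r(|w|)\big)
=\e^{z^2/2}+O_r(\lambda^{-1/2}).
\end{align*}
Now compare coefficients of $z^k$, using Cauchy's inequality on $|z|=1$.
\end{proof}

\section{The Erd\H{o}s--Kac law}\label{sec:EK}

\subsection{Set-up}\label{sec:setup}
Besides basic scheme theory, we use three classical results.

\smallskip\noindent
\emph{Lang--Weil} (\cite{LW54}; for uniformity see \cite[\S3]{CDM92} or \cite[\S7.7]{Poo17}). Let $X\to Y$ be a morphism of schemes of finite type over $\Z$. If $s\in Y(\F_p)$ and $\dim X_s\leq e$, then
\begin{equation}\label{eq:LW}
\#X_s(\F_p)=c(s)p^e+O(p^{e-1/2}),
\end{equation}
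where $c(s)$ is the number of irreducible components of $X_s$ that are geometrically irreducible of dimension $e$. Both $c(s)$ and the implied constant are bounded independently of $p$ and $s$. In particular $\#X(\F_p)\ll p^e$ whenever $\dim X_\Q\leq e$. This last bound also holds with $e=-1$ when $X_\Q$ is empty.

\smallskip\noindent
\emph{Mertens} (see \cite{Ros99}). The prime ideals of a number field $K$ satisfy
\[
\sum_{\mathrm N\fp\leq t}\frac1{\mathrm N\fp}=\log\log t+O_K(1)\qquad(t\geq3).
\]

\smallskip\noindent
\emph{Nagata} \cite[6.12.6]{EGA}. The regular locus of a scheme of finite type over $\Z$ is open.

\smallskip
By spreading out \cite[\S3.2]{Poo17}, for large $A$ the map $\pi$ extends to a proper morphism $\pi:\cV\to\PP^n_R$ over $R:=\Z[1/p:p\leq A]$, with $\cV$ integral and smooth over $R$. We may also choose a primitive, square-free, non-constant form $f\in\Z[x_0,\dots,x_n]$ such that $\pi$ is smooth with geometrically integral fibres away from
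\[
\cD:=\{f=0\}\subset\PP^n_R.
\]
Only the generic points of $\cD$ contribute to $\Delta(\pi)$.

Let $W\subset\cV$ be the open subscheme on which $\pi$ is smooth. It has relative dimension $d:=\dim V-n$ over $\PP^n_R$. For $p>A$ define
\[
\Sigma_p:=\{s\in\PP^n(\F_p):W_s(\F_p)=\emptyset\},\qquad
\sigma_p:=\frac{\#\Sigma_p}{\#\PP^n(\F_p)}.
\]
By \eqref{eq:LW} we may take $A$ so large that $\Sigma_p\subset\cD(\F_p)$ for all $p>A$. Thus $\sigma_p\ll1/p$. By Hensel's lemma, for $p>A$ and $x\in\PP^n(\Q)$,
\begin{equation}\label{eq:hensel}
\pi^{-1}(x)(\Q_p)=\emptyset\quad\Longrightarrow\quad x\bmod p\in\Sigma_p\quad\Longrightarrow\quad p\mid f(x).
\end{equation}

Let $\eta$ be a generic point of $\cD$. The local ring of $\PP^n$ at $\eta$ is a discrete valuation ring, and a local equation of $\cD$ is a uniformiser. Since $V$ is integral and $\pi$ is dominant, $\pi$ is flat above $\eta$. As $\kappa(\eta)$ has characteristic $0$, it follows that
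\begin{equation}\label{eq:eta}
W_\eta=\text{the smooth locus of }V_\eta=\text{the regular locus of }V_\eta.
\end{equation}

\subsection{Solubility of the fibres}\label{sec:local}
The first implication in \eqref{eq:hensel} can usually be reversed.

\begin{proposition}\label{prop:local}
For each $p>A$ there is a set $E_p\subset\PP^n(\Z/p^2\Z)$ of density $O(p^{-2})$, containing $\cD(\Z/p^2\Z)$, with the following property. If $x\in\PP^n(\Q)$ and $x\bmod p^2\notin E_p$, then
\[
\pi^{-1}(x)(\Q_p)=\emptyset\quad\Longleftrightarrow\quad x\bmod p\in\Sigma_p.
\]
\end{proposition}

\begin{proof}
Let $X:=\cV\times_{\PP^n_R}\cD$, and let $X^{\mathrm{reg}}$ be its regular locus. By the theorems of Nagata and Chevalley, $C:=\pi(X^{\mathrm{reg}}\setminus W)$ is a constructible subset of $\cD$. At a point above a generic point $\eta$ of $\cD$, the schemes $X$ and $V_\eta$ have the same local ring. So $\eta\notin C$ by \eqref{eq:eta}, and hence $\eta\notin\overline C$ by constructibility. Let $Z$ be the union of $\overline C$ and the locus where $\cD$ is not smooth over $R$. As $f$ is square-free, $\dim Z_\Q\leq n-2$.

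Let $E_p$ consist of the classes that lie on $Z$ modulo $p$ or on $\cD$ modulo $p^2$. A point of $\PP^n(\F_p)$ has $p^n$ lifts modulo $p^2$. If it is a smooth point of $\cD$, exactly $p^{n-1}$ of these lie on $\cD$. Therefore
\[
\#E_p\leq p^n\#Z(\F_p)+p^{n-1}\#\cD(\F_p)\ll p^{2n-2},
\]
whereas $\#\PP^n(\Z/p^2\Z)\geq p^{2n}$.

Now let $x\bmod p^2\notin E_p$ and $s:=x\bmod p\in\Sigma_p$, so that $f(x)$ has $p$-adic valuation exactly $1$. Suppose that $\pi^{-1}(x)$ has a $\Q_p$-point. By properness it extends to $v\in\cV(\Z_p)$, with reduction $\bar v$, say. Let $F$ be a local equation of $X$ in the regular local ring $(\cO_{\cV,\bar v},\mathfrak m)$. The local homomorphism $v^*:\cO_{\cV,\bar v}\to\Z_p$ sends $F$ to a unit times $f(x)$, so $F\in\mathfrak m\setminus\mathfrak m^2$. Thus $\bar v\in X^{\mathrm{reg}}$. Since $s\notin C$, we conclude that $\bar v\in W_s(\F_p)$, contrary to $s\in\Sigma_p$. The other direction is \eqref{eq:hensel}.
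\end{proof}

\subsection{The sum of the local densities}\label{sec:mean}
We start with a standard extension of Mertens' theorem.

\begin{lemma}\label{lem:mertens}
Let $X$ be a scheme of finite type over $\Z$. Suppose that $X_\Q$ has exactly $c$ irreducible components, all of dimension $e$. Then
\[
\sum_{p\leq t}\frac{\#X(\F_p)}{p^{e+1}}=c\log\log t+O_X(1)\qquad(t\geq3).
\]
\end{lemma}

\begin{proof}
Removing a closed subset whose generic fibre has dimension less than $e$ changes the sum by $O_X(1)$. So we may assume that $X$ is integral and $c=1$, and we are free to shrink $X$. Let $K$ be the algebraic closure of $\Q$ in the function field of $X$. After shrinking, $X$ is an $\cO_K$-scheme. Its generic fibre is geometrically integral of dimension $e$, and so are all but finitely many closed fibres $X_\fp$. By \eqref{eq:LW},
\[
\#X(\F_p)=\sum_{\mathrm N\fp=p}\#X_\fp(\F_p)=\#\{\fp:\mathrm N\fp=p\}\,p^e+O_X(p^{e-1/2}).
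\]
Now apply Mertens' theorem for $K$, in which primes of degree at least $2$ contribute $O_K(1)$.
\end{proof}

\begin{proposition}\label{prop:mean}
For $t\geq3$ we have $\sum_{A<p\leq t}\sigma_p=\Delta(\pi)\log\log t+O(1)$.
\end{proposition}

\begin{proof}
For $s\in\cD(\F_p)$ put $\rho(s):=p^{-d}\#W_s(\F_p)$. We claim that every $P\in\Q[u]$ satisfies
\begin{equation}\label{eq:poly}
\sum_{A<p\leq t}\frac1{p^n}\sum_{s\in\cD(\F_p)}P(\rho(s))
=\bigg(\sum_\eta\frac1{\#\Gamma_\eta}\sum_{\gamma\in\Gamma_\eta}P(\fix(\gamma))\bigg)\log\log t+O_P(1),
\end{equation}
where $\eta$ runs over the generic points of $\cD$.

By linearity we may take $P(u)=u^k$. Let $W^{(k)}$ be the $k$-th fibre power of $W\times_{\PP^n_R}\cD$ over $\cD$, with $W^{(0)}=\cD$. The left side of \eqref{eq:poly} is then
\[
\sum_{A<p\leq t}\frac{\#W^{(k)}(\F_p)}{p^{n+kd}}.
\]
The map $W^{(k)}\to\cD$ is smooth of relative dimension $kd$. Hence the irreducible components of $W^{(k)}_\Q$ all have dimension $n-1+kd$, and correspond to those of the fibres $(W_\eta)^k$. By \eqref{eq:eta}, the components of $W_{\bar\eta}$ correspond to the multiplicity one components of $V_{\bar\eta}$. So the components of $(W_\eta)^k$ correspond to the $\Gamma_\eta$-orbits on $k$-tuples of these. By Burnside's lemma there are $(\#\Gamma_\eta)^{-1}\sum_\gamma\fix(\gamma)^k$ orbits. Lemma \ref{lem:mertens} now gives \eqref{eq:poly}.

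By \eqref{eq:LW} we have $\rho(s)=c(s)+O(p^{-1/2})$ for a bounded integer $c(s)$. Choose an integer $m$ that bounds all the $c(s)$ and all the $\fix(\gamma)$, and take
\[
P(u):=\prod_{j=1}^m\Big(1-\frac uj\Big).
\]
Then the coefficient of $\log\log t$ in \eqref{eq:poly} is $\Delta(\pi)$, by Definition \ref{def:Delta}.

If $s\in\Sigma_p$, then $\rho(s)=0$ and $P(\rho(s))=1$. Otherwise the smooth scheme $W_s$ has a rational point, and the component through that point is geometrically irreducible. In this case $1\leq c(s)\leq m$, so $P(\rho(s))\ll p^{-1/2}$. As $\#\cD(\F_p)\ll p^{n-1}$, we find that
\[
\frac1{p^n}\sum_{s\in\cD(\F_p)}P(\rho(s))=\frac{\#\Sigma_p}{p^n}+O(p^{-3/2})=\sigma_p+O(p^{-3/2}).
\]
Substituting this into \eqref{eq:poly} completes the proof.
\end{proof}

\subsection{Moments}\label{sec:moments}
Assume now that $\Delta(\pi)\neq0$ and put $\lambda:=\Delta(\pi)\log\log B$. Let $\omega^*(x):=\omega_\pi(x)$ if $f(x)\neq0$, and $\omega^*(x):=0$ otherwise. Define
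\[
U_B:=\frac{\omega^*-\lambda}{\sqrt\lambda}.
\]

\begin{proposition}\label{prop:moments}
For every integer $r\geq0$ we have $\E_B[U_B^r]=\mu_r+O_r(\lambda^{-1/2})$.
\end{proposition}

\begin{proof}
We may assume that $r\geq1$. With $y$ as in \eqref{eq:y}, put
\[
S(x):=\#\{A<p\leq y:x\bmod p\in\Sigma_p\},\qquad
T(x):=\#\{A<p\leq y:x\bmod p^2\in E_p\}.
\]
For all $x\in\Omega_B$ we have
\begin{equation}\label{eq:pointwise}
|\omega^*(x)-S(x)|\leq T(x)+O_r(1).
\end{equation}
Indeed, if $f(x)=0$ then $T(x)$ counts every prime in $(A,y]$, and \eqref{eq:pointwise} is clear. Let $f(x)\neq0$. The primes $p\leq A$ contribute $O(1)$ to $\omega_\pi(x)$. By Proposition \ref{prop:local}, those in $(A,y]$ contribute $S(x)$ up to an error of at most $T(x)$. By \eqref{eq:hensel}, any larger prime that contributes divides $f(x)$. There are $O_r(1)$ such primes, because $0<|f(x)|\ll B^{\deg f}$ and $y$ is a fixed power of $B$.

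Let $U':=(S-\lambda)/\sqrt\lambda$. By \eqref{eq:pointwise} we have $|U_B-U'|\ll_r\lambda^{-1/2}(1+T)$, and therefore
\[
|U_B^r-(U')^r|\ll_r\lambda^{-1/2}(1+T+|U'|)^r\ll_r\lambda^{-1/2}\big(1+T^r+(U')^{2r}\big).
\]
Part (1) of Proposition \ref{prop:model} applies to $T$, by Proposition \ref{prop:local}. Part (2) applies to $S$, by Proposition \ref{prop:mean}. (Take $\Upsilon_p=\emptyset$ for $p\leq A$ in both cases.) So the last bracket has expectation $O_r(1)$, and $\E_B[(U')^r]=\mu_r+O_r(\lambda^{-1/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}
Convergence of all moments to those of the standard normal law implies convergence in distribution to that law \cite[Ex.~30.1, Thm.~30.2]{Bil95}. By Proposition \ref{prop:moments}, this applies to $U_B$.

The points with $f(x)=0$ or $H(x)<\sqrt B$ have $\nu_B$-measure $O(1/B)$. At every other point of $\Omega_B$ we have $\Delta(\pi)\log\log H(x)=\lambda+O(1)$, so the quotient in the theorem equals
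\[
\big(1+O(\lambda^{-1})\big)U_B(x)+O(\lambda^{-1/2}).
\]
It therefore has the same limiting distribution as $U_B$. This distribution has no atoms, so the theorem holds for every interval. \qed

\subsection{Proof of Theorem \ref{thm:moments}}
The average in the theorem differs from $\E_B[U_B^r]$ only through the $O(B^n)$ points with $f(x)=0$. By Proposition \ref{prop:moments}, it is thus enough to show that $\omega_\pi(x)\ll\log(2H(x))$ whenever $\pi^{-1}(x)$ is smooth (compare \cite[Lem.~3.1]{LSo21}). All fibres of $\pi$ are geometrically connected by Zariski's connectedness theorem, so the smooth ones are geometrically integral.

We prove the bound for the points $x$ of a closed subvariety $Y\subset\PP^n_\Q$, by induction on $\dim Y$. It suffices to treat a dense open subset of $Y$. If the fibre over the generic point of $Y$ is not smooth, then by generic flatness and properness no fibre over some dense open subset is smooth, and there is nothing to prove.

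Otherwise, let $\mathcal Y$ be the closure of $Y$ in $\PP^n_R$. By spreading out, there is an integral form $g$, not identically zero on $Y$, such that the base change of $\pi$ to $\mathcal Y\setminus\{g=0\}$ is smooth with geometrically integral fibres. Let $x\in Y(\Q)$ with $g(x)\neq0$. By \eqref{eq:LW} and Hensel's lemma, all but $O(1)$ of the primes counted by $\omega_\pi(x)$ divide $g(x)$. The non-zero integer $g(x)$ has $O(\log(2H(x)))$ prime factors, as required. \qed

\begin{thebibliography}{CDM92}

\bibitem[Bil69]{Bil69}
P.~Billingsley, \emph{On the central limit theorem for the prime divisor function}, Amer. Math. Monthly \textbf{76} (1969), 132--139.

\bibitem[Bil95]{Bil95}
P.~Billingsley, \emph{Probability and measure}, 3rd ed., Wiley, 1995.

\bibitem[BLR90]{BLR90}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BSD59]{BSD59}
B.~J. Birch and H.~P.~F. Swinnerton-Dyer, \emph{Note on a problem of Chowla}, Acta Arith. \textbf{5} (1959), 417--423.

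\bibitem[CDM92]{CDM92}
Z.~Chatzidakis, L.~van den Dries and A.~Macintyre, \emph{Definable sets over finite fields}, J. reine angew. Math. \textbf{427} (1992), 107--135.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES \textbf{24} (1965).

\bibitem[EK40]{EK40}
P.~Erd\H{o}s and M.~Kac, \emph{The Gaussian law of errors in the theory of additive number theoretic functions}, Amer. J. Math. \textbf{62} (1940), 738--742.

\bibitem[ELS22]{ELS22}
D.~El-Baz, D.~Loughran and E.~Sofos, \emph{Multivariate normal distribution for integral points on varieties}, Trans. Amer. Math. Soc. \textbf{375} (2022), 3089--3128.

\bibitem[GS07]{GS07}
A.~Granville and K.~Soundararajan, \emph{Sieving and the Erd\H{o}s--Kac theorem}, in Equidistribution in number theory, an introduction, Springer, 2007, 15--27.

\bibitem[LLS23]{LLS23}
R.~J. Lemke Oliver, D.~Loughran and A.~Shnidman, \emph{Normal distribution of bad reduction}, arXiv:2305.15874.

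\bibitem[LSm16]{LSm16}
D.~Loughran and A.~Smeets, \emph{Fibrations with few rational points}, Geom. Funct. Anal. \textbf{26} (2016), 1449--1482.

\bibitem[LSo21]{LSo21}
D.~Loughran and E.~Sofos, \emph{An Erd\H{o}s--Kac law for local solubility in families of varieties}, Selecta Math. \textbf{27} (2021); arXiv:1711.08396.

\bibitem[LW54]{LW54}
S.~Lang and A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem[Poo17]{Poo17}
B.~Poonen, \emph{Rational points on varieties}, Grad. Stud. Math. 186, Amer. Math. Soc., 2017.

\bibitem[PS25]{PS25}
S.~W. Park and E.~Sofos, \emph{On the application of large deviation estimates to local solubility in families of varieties}, arXiv:2507.08173.

\bibitem[Ros99]{Ros99}
M.~Rosen, \emph{A generalization of Mertens' theorem}, J. Ramanujan Math. Soc. \textbf{14} (1999), 1--19.

\bibitem[Ser90]{Ser90}
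J.-P. Serre, \emph{Sp\'ecialisation des \'el\'ements de $\mathrm{Br}_2(\Q(T_1,\dots,T_n))$}, C. R. Acad. Sci. Paris S\'er. I \textbf{311} (1990), 397--402.

\bibitem[Ser12]{Ser12}
J.-P. Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.

\bibitem[Sof18]{Sof18}
E.~Sofos, \emph{The size of the primes obstructing the existence of rational points}, arXiv:1809.01935.

\bibitem[Sof23]{Sof23}
E.~Sofos, \emph{Gaps between prime divisors and analogues in Diophantine geometry}, Glasg. Math. J. \textbf{65} (2023), S129--S147.

\end{thebibliography}

\end{document}
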